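\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{proc}{Procedure}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}[1]{\mathbf{I}_{\{#1\}}}

\title{A short proof of average error control\\
over selected families of hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the same data are used to choose families of hypotheses and to
test inside them, the testing level has to be lowered. Benjamini and
Bogomolov gave an adjustment that controls the expected average error
over the chosen families, provided the families are independent. We
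prove their theorem, for every selection rule and every nonnegative
error measure, from one pointwise inequality. The proof needs no lemma,
no partition of the sample space and no countability assumption, and it
allows a larger testing level for some selection rules. After a
quantile coupling, the same reasoning gives their theorem for
positively dependent p-values.
\end{abstract}

\section{Introduction}
Hypotheses in genomics and brain imaging tend to come in families, such
as the genes of a pathway or the voxels of a region. An analyst usually
keeps the families that look promising and reports findings from those
alone. This inflates the error. If $m$ families each hold one true null
hypothesis, with independent uniform p-values, and both selection and
testing use the cutoff $q$, then every selected family contains an
error. The expected proportion of selected families with an error is
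$1-(1-q)^m$.

Benjamini and Bogomolov (2011, 2014) formalized the problem as follows.
We write BB for their 2011 paper and refer to its numbering. Let $P_i$
be the vector of p-values of family $i$, let $\bP=(P_1,\ldots,P_m)$,
and let $\bP^{(i)}$ be $\bP$ with $P_i$ removed. Each family has a
testing procedure. Denote by $\cC_i(\alpha)\geq0$ the error this
procedure would make at level $\alpha$, \emph{whether or not the family
is selected}. For fixed $\alpha$ it is a function of $P_i$ alone.
Examples are the number $V$ of false rejections, the indicator
$\ind{V\geq1}$, and the false discovery proportion ($FDP$). The
procedure is \emph{valid} if
\begin{equation}\label{valid}
E\,\cC_i(\alpha)\leq\alpha\qquad\text{for every fixed }\alpha\in(0,1).
\end{equation}
Nothing else is assumed about the dependency inside a family.

A selection rule returns a set $\cS(\bP)\subseteq\{1,\ldots,m\}$, and
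each selected family $i$ is tested at a data-dependent level
$\alpha_i$. The average error over the selected families is
\[
\cC_{\cS}=\sum_{i=1}^m Z_i,\qquad
Z_i=\begin{cases}
\cC_i(\alpha_i)/|\cS(\bP)| & \text{if } i\in\cS(\bP),\\
0 & \text{otherwise.}
\end{cases}
\]
The goal is $E(\cC_{\cS})\leq q$ for a given $q\in(0,1)$. As in BB, the
selected set, the levels and the errors are taken to be measurable.

The main result of BB supplies levels that achieve this goal for
independent families. It is their Theorem 2.1 for simple selection
rules and their Theorem 2.2 for arbitrary ones. Their proof, modeled on
Benjamini and Yekutieli (2005), expands $E(\cC_{\cS})$ over the family,
the number of selections and the value of the error. It then factorizes
each term and sums again.

In Section 2 we prove both theorems at once with no such expansion.
Once the other families are held fixed, $Z_i$ is at most a constant
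multiple of the error of one fixed-level test, and (\ref{valid})
finishes the proof. Holding the other data fixed is a standard device,
so the gain here is one of economy. In Section 3 we show that the
reasoning also covers positive dependency, for which BB needed a
separate and much longer argument. Section 4 compares these proofs with
earlier ones.

\section{Adjusted testing of independent families}
The definition and the two procedures below are those of BB.

\begin{defn}[Simple selection rule]
The rule $\cS$ is simple if, for every $i$ and every value of
$\bP^{(i)}$, the number $|\cS(\bP)|$ is the same for all values of
$P_i$ with $i\in\cS(\bP)$.
\end{defn}

\begin{proc}[Simple Selection-Adjusted Procedure]\label{proc1}
Test each selected family $i$ at level $\alpha_i=|\cS(\bP)|\,q/m$.
\end{proc}

\begin{thm}\label{thm1}
Let $P_1,\ldots,P_m$ be independent and let the testing procedures be
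valid. For every simple selection rule, Procedure \ref{proc1} satisfies
$E(\cC_{\cS})\leq q$.
\end{thm}

For a general rule, the observed number of selections is replaced by
the least number compatible with selecting family $i$. Write $\cS(y,p)$
for the selected set when $\bP^{(i)}=y$ and $P_i=p$, and put
\[
R_{\min}(y)=\min_p\{|\cS(y,p)|:\ i\in\cS(y,p)\}.
\]

\begin{proc}[Selection-Adjusted Procedure]\label{proc2}
Test each selected family $i$ at level
$\alpha_i=R_{\min}(\bP^{(i)})\,q/m$.
\end{proc}

\begin{thm}\label{thm2}
Let $P_1,\ldots,P_m$ be independent and let the testing procedures be
valid. For every selection rule, Procedure \ref{proc2} satisfies
$E(\cC_{\cS})\leq q$.
\end{thm}

For a simple rule $R_{\min}(\bP^{(i)})=|\cS(\bP)|$ whenever $i$ is
selected. The two procedures then coincide, so Theorem \ref{thm1} is a
special case of Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
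Fix $i$ and hold $\bP^{(i)}$ at a value $y$. By independence, this
leaves the distribution of $P_i$ unchanged. If no value of $P_i$ gets
family $i$ selected, then $Z_i=0$. Otherwise $r=R_{\min}(y)$ is a
constant, and whenever family $i$ is selected it is tested at level
$rq/m$ and $|\cS(\bP)|\geq r$. Hence, for every value of $P_i$,
\begin{equation}\label{key}
Z_i\leq\frac{\cC_i(rq/m)}{r}.
\end{equation}
By (\ref{valid}) the right-hand side has mean at most $q/m$. Average
over $y$ and sum over $i$.
\end{proof}

\begin{rem}
BB assume in their Theorem 2.1 that the error takes countably many
values, and their proof of Theorem 2.2 also sums over these values.
Here the error may be continuous or unbounded, and it need not be
monotone in the level.
\end{rem}

\begin{rem}\label{larger}
Inequality (\ref{key}) needs $|\cS(\bP)|\geq r$ only where $Z_i>0$.
Suppose that, as usual, the error is zero when nothing is rejected.
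Given $\bP^{(i)}=y$, let $r$ be the largest $k\in\{1,\ldots,m\}$ such
that $|\cS(y,p)|\geq k$ for all $p$ at which family $i$ is selected
\emph{and its test at level $kq/m$ rejects something}. If family $i$ is
tested at level $rq/m$, then (\ref{key}) still holds, and so
$E(\cC_{\cS})\leq q$. Since $k=R_{\min}(y)$ qualifies, this level is
never below that of Procedure \ref{proc2}. It can be higher, as a
numerical version of Example 3.1 of BB shows.
\end{rem}

\begin{ex}
Take $q=0.05$ and three families of one hypothesis each, tested by
comparing the p-value with the level. Select by the two-stage procedure
of Benjamini et al.\ (2006) at level $0.2$. It applies the procedure of
Benjamini and Hochberg (1995), BH for short, at level $1/6$. If this
gives $s<3$ rejections, it applies BH again at level $1/(6-2s)$.

Let $P_1=0.01$ and $P_3=0.3$. At $P_2=0.15$ we have $s=1$, the second
level is $1/4$, and $\cS=\{1,2\}$. Thus Procedure \ref{proc2} tests
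family 2 at level at most $2q/3$. For every $P_2\leq0.05$, however,
$s=2$, the second level is $1/2$, and all three families are selected.
By Remark \ref{larger}, family 2 may be tested at the full level $q$.
\end{ex}

\section{Adjusted testing under positive dependency}
Let family $i$ have p-values $P_{i1},\ldots,P_{im_i}$, of which the
first $m_{0i}$ belong to true null hypotheses and satisfy
$\Pr(P_{ij}\leq t)\leq t$ for all $t\geq0$. Sets and functions are
called increasing or decreasing with respect to the coordinatewise
order.

\begin{defn}[Benjamini and Yekutieli, 2001]
$\bP$ is positive regression dependent on the subset of true nulls
(PRDS) if $\Pr(\bP\in D\mid P_{ij}=u)$ is nondecreasing in $u$ for every
measurable increasing set $D$, every $i$ and every $j\leq m_{0i}$.
\end{defn}

\begin{defn}[Benjamini and Yekutieli, 2005]
The rule $\cS$ is concordant if all the sets
$\{\bP^{(i)}:R_{\min}(\bP^{(i)})\geq k\}$, $1\leq i,k\leq m$, are
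decreasing.
\end{defn}

The next result is Theorem 5.1 of BB.

\begin{thm}\label{thm3}
Let $\bP$ be PRDS and let $\cS$ be concordant. Suppose that either
(1) the families are tested by the Bonferroni procedure and the error
is $V$, or (2) they are tested by BH and the error is the $FDP$. Then
Procedure \ref{proc2} satisfies
\[
E(\cC_{\cS})\leq\frac qm\sum_{i=1}^m\frac{m_{0i}}{m_i}\leq q.
\]
\end{thm}

We can no longer hold the other families fixed, since this changes the
distribution of $P_i$. Instead we generate the rejection threshold from
one null p-value and an independent uniform variable, and hold that
variable fixed. The least threshold at which the hypothesis can then be
rejected plays the part of $R_{\min}$. The proof, which treats the two
cases together, is in the Appendix.

\section{Discussion}
The quantity $R_{\min}$, and the observation that it is independent of
the data being tested, are due to Benjamini and Yekutieli (2005). Their
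proof for confidence intervals splits the sample space by the value of
$R_{\min}$. So do the proof of BB and the recent conformal version of
Bao et al.\ (2023, Appendix B.1). Section 2 keeps their observation and
removes the partition, the sum over error values, the factorization and
the second pass for non-simple rules. It also avoids a small difficulty
in equation (4) of BB. The error factorized there has been set to zero
in unselected families, so it can still depend on $\bP^{(i)}$. The
variable $\cC_i(rq/m)$ in (\ref{key}), with $r$ fixed, cannot.

Inequality (\ref{key}) has close relatives. Blanchard and Roquain
(2008, Proposition 3.3) bound the contribution of one hypothesis to the
false discovery rate conditionally on the other p-values. Fithian and
Lei (2022) use conditional bounds of this kind to enlarge thresholds,
and Remark \ref{larger} is in their spirit. Pointwise bounds on the
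false coverage proportion appear in Xu et al.\ (2022) for intervals
built from e-values, and in Gazin et al.\ (2024, Section G.2) for
selection by BH. The closest work on general errors is Bogomolov et
al.\ (2021), on trees of families, and Gao et al.\ (2024), on losses in
$[0,1]$ and stable selection rules. We have not compared our proof with
the proofs in these last two papers, and we claim no priority for the
conditioning device. Our claim is that Section 2 gives the simplest
proof we know of the full Theorem \ref{thm2}. It uses independence,
validity and the definition of $R_{\min}$ once each, and no auxiliary
result.

For Theorem \ref{thm3}, BB treat the two cases separately. For BH they
sort pairs of selection and rejection counts by their product and run
an induction along the products. Our reduction to a single inequality
about a random threshold follows the scheme of Blanchard and Roquain
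(2008), which Ramdas et al.\ (2019) and Bogomolov (2023) applied to
grouped hypotheses. That inequality, Proposition \ref{prop} below, is
known: it follows from Lemma 3.2(ii) of Blanchard and Roquain. The
usual proof passes from conditioning on $U=u$ to conditioning on
$U\leq u$ and then telescopes, as in Benjamini and Yekutieli (2001);
see Wang (2022) for a concise account of the telescoping.

Our proof of the proposition needs neither step. It combines the
classical quantile coupling with the easy case of a threshold that is a
monotone function of $U$, which is Lemma 3.2(i) of Blanchard and
Roquain. We have not seen this reduction elsewhere. It uses PRDS in the
form assumed by BB, whereas the telescoping argument also covers the
weaker form that conditions on $P_{ij}\leq u$.

\section{Appendix}
\begin{center}\textit{Proof of Theorem \ref{thm3}}\end{center}

\begin{prop}\label{prop}
Let $U\in[0,1]$ satisfy $\Pr(U\leq t)\leq t$ for all $t\geq0$. Let $T$
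take finitely many positive values, and suppose that
$G_t(u)=\Pr(T\geq t\mid U=u)$ is nonincreasing in $u$ for each of these
values $t$. Then $E\big(\ind{U\leq T}/T\big)\leq1$.
\end{prop}

We first deduce the theorem. Put
$R_i=1+\sum_{k=2}^m\ind{R_{\min}(\bP^{(i)})\geq k}$ and
$\alpha_i=R_iq/m$. By concordance, $R_i$ is a nonincreasing function of
$\bP$. When family $i$ is selected,
$R_i=R_{\min}(\bP^{(i)})\leq|\cS(\bP)|$, and $\alpha_i$ is its testing
level.

In case (1) let $N_i=1$. In case (2) let $N_i=\max(K_i,1)$, where
\[
K_i=\max\big\{k\in\{0,\ldots,m_i\}:\
\#\{j:P_{ij}\leq k\alpha_i/m_i\}\geq k\big\}
\]
is the number of BH rejections at level $\alpha_i$. Lowering p-values
cannot lower $\alpha_i$, so it cannot lower any of these counts. In
both cases, therefore,
\[
T_i=\frac{N_i\alpha_i}{m_i}=\frac{N_iR_i\,q}{m\,m_i}
\]
is a nonincreasing function of $\bP$ with finitely many positive
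values. Every rejected hypothesis of family $i$ has $P_{ij}\leq T_i$,
and the error is the number of false rejections divided by $N_i$. Hence
\[
Z_i\leq\sum_{j=1}^{m_{0i}}\frac{\ind{P_{ij}\leq T_i}}{N_iR_i}
=\frac{q}{m\,m_i}\sum_{j=1}^{m_{0i}}\frac{\ind{P_{ij}\leq T_i}}{T_i}.
\]
The sets $\{T_i<t\}$ are increasing, so by PRDS the proposition applies
to each pair $(P_{ij},T_i)$ in this sum. Thus
$E(Z_i)\leq q\,m_{0i}/(m\,m_i)$, and summing over $i$ proves the
theorem.\qed

\begin{proof}[Proof of Proposition \ref{prop}]
After discarding a null set of values $u$, the finitely many numbers
$G_t(u)$ are the tail probabilities of a distribution. Let $W$ be
uniform on $(0,1)$ and independent of $U$, and let $g_w(u)$ be the
largest value $t$ of $T$ with $G_t(u)\geq w$. Then $g_w$ is
nonincreasing, and $\Pr(g_W(u)\geq t)=G_t(u)$. So $(U,g_W(U))$ has the
distribution of $(U,T)$, and we may take $T=g_W(U)$.

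Hold $W$ at a value $w$, which leaves the distribution of $U$
unchanged. Write $g=g_w$ and $A=\{u:u\leq g(u)\}$. If $A$ is empty,
then $\ind{U\leq T}=0$. Otherwise let $\tau=g(v)$, with $v\in A$, be
the least value of $g$ on $A$. For $u\in A$ the point $x=\max(u,v)$
also lies in $A$, so
\[
u\leq x\leq g(x)\leq g(v)=\tau\leq g(u).
\]
Hence, for every value of $U$,
\[
\frac{\ind{U\leq T}}{T}\leq\frac{\ind{U\leq\tau}}{\tau}.
\]
Since $\tau$ is a constant, the right-hand side has mean at most 1.
Average over $w$.
\end{proof}

\section{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textsc{Bao, Y., Huo, Y., Ren, H. and Zou, C.} (2023) Selective
conformal inference with false coverage-statement rate control.
arXiv:2301.00584.

\textsc{Benjamini, Y. and Bogomolov, M.} (2011) Adjusting for selection
bias in testing multiple families of hypotheses. arXiv:1106.3670.

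\textsc{Benjamini, Y. and Bogomolov, M.} (2014) Selective inference on
multiple families of hypotheses. \textit{Journal of the Royal
Statistical Society, Series B}, \textbf{76}, 297--318.

\textsc{Benjamini, Y. and Hochberg, Y.} (1995) Controlling the false
discovery rate: a practical and powerful approach to multiple testing.
\textit{Journal of the Royal Statistical Society, Series B},
\textbf{57}, 289--300.

\textsc{Benjamini, Y., Krieger, A. M. and Yekutieli, D.} (2006)
Adaptive linear step-up procedures that control the false discovery
rate. \textit{Biometrika}, \textbf{93}, 491--507.

\textsc{Benjamini, Y. and Yekutieli, D.} (2001) The control of the
false discovery rate in multiple testing under dependency.
\textit{Annals of Statistics}, \textbf{29}, 1165--1188.

\textsc{Benjamini, Y. and Yekutieli, D.} (2005) False discovery
rate-adjusted multiple confidence intervals for selected parameters.
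\textit{Journal of the American Statistical Association},
\textbf{100}, 71--81.

\textsc{Blanchard, G. and Roquain, E.} (2008) Two simple sufficient
conditions for FDR control. \textit{Electronic Journal of Statistics},
\textbf{2}, 963--992.

\textsc{Bogomolov, M.} (2023) Testing partial conjunction hypotheses
under dependency, with applications to meta-analysis.
\textit{Electronic Journal of Statistics}, \textbf{17}, 102--155.

\textsc{Bogomolov, M., Peterson, C. B., Benjamini, Y. and Sabatti, C.}
(2021) Hypotheses on a tree: new error rates and testing strategies.
\textit{Biometrika}, \textbf{108}, 575--590.

\textsc{Fithian, W. and Lei, L.} (2022) Conditional calibration for
false discovery rate control under dependence. \textit{Annals of
Statistics}, \textbf{50}, 3091--3118.

\textsc{Gao, Z., Hu, W. and Zhao, Q.} (2024) A constructive approach to
selective risk control. arXiv:2401.16651.

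\textsc{Gazin, U., Heller, R., Marandon, A. and Roquain, E.} (2024)
Selecting informative conformal prediction sets with false coverage
rate control. arXiv:2403.12295.

\textsc{Ramdas, A., Barber, R. F., Wainwright, M. J. and Jordan, M. I.}
(2019) A unified treatment of multiple testing with prior knowledge
using the p-filter. \textit{Annals of Statistics}, \textbf{47},
2790--2821.

\textsc{Wang, R.} (2022) Elementary proofs of several results on false
discovery rate. arXiv:2201.09350.

\textsc{Xu, Z., Wang, R. and Ramdas, A.} (2022) Post-selection
inference for e-value based confidence intervals. arXiv:2203.12572.

\endgroup
\end{document}
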